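# ASD moduli spaces over Casson handles via bounded primitives

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Kato's theorem that a zero-handle with Casson handles of bounded type carries a complete metric of bounded geometry and a weight for which the ASD moduli spaces are finite-dimensional smooth manifolds. The Fredholm property of the Atiyah–Hitchin–Singer complex comes from gluing primitives of exact 2-forms and one integration by parts. The proof needs only a uniform bound on the number of kinks in each kinky handle, so it also covers trees of exponential growth.

## Introduction

### 0.A Earlier work on gauge theory over open four-manifolds

Taubes [T] developed Yang–Mills theory on four-manifolds with periodic ends by means of the Fourier–Laplace transform. Kato [K1] extended the theory to ends made of Casson handles. His proof starts from Fredholm theory on cylindrical manifolds and proceeds by induction on the nesting of periodic subtrees. Each step uses a Fourier–Laplace transform, an excision argument, and an approximation by finite subtrees to control the cokernel. The later papers [K2, K3] on the K3 surface build on this theory. I know of no other proof of its Fredholm theorem.

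### 0.B Casson handles

A Casson handle is an infinite union of kinky handles, arranged along a rooted signed tree [Fr]. We say that it has *bounded branching* if the numbers of kinks in its kinky handles are bounded.

A homogeneous tree of bounded type in [K1] is built from a finite list of integers $n_1,\dots,n_l$, and each of its kinky handles has at most $\max n_i$ kinks. So bounded type implies bounded branching. The larger class allows arbitrary signs, aperiodic trees and exponential growth. In particular, exponential growth does not by itself obstruct Fredholm theory, a possibility raised in the introduction of [K1].

### 0.C Outline of the argument

Our manifold is the interior of a manifold $X$ with non-compact boundary $M$, assembled from finitely many kinds of compact blocks. As in [K1], we attach the cylinder $M\times[0,\infty)$ and use the weight $e^{\delta t}$. The proof has three steps.

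1. The first homology of the interface between two blocks dies in their union. This holds both in $X$ and in $M$.
2. Hence local primitives of an exact $L^2$ two-form can be glued with a uniform bound. On $M$ this gives $|\int a\wedge da|\le C_0\|da\|^2$.
3. For $\delta=1/(2C_0)$, Stokes' theorem then gives $\|da\|\le 2\|d^+a\|$ for both weights $e^{\pm\delta t}$. The positive weight yields closed range. The negative weight embeds the cokernel in ordinary cohomology.

No transform, induction on trees, spectral theory or approximation by finite towers is needed.

The gluing in step 2 is a Mayer–Vietoris estimate of the kind used by McGowan [Mc]. Its closest precedent is due to Abdurrahman, Adve, Giri, Lowe and Zung [AAGLZ], who obtain a coexact spectral gap on chains of three-dimensional blocks whose first homology dies in the neighbouring blocks. Bounding the Chern–Simons integral by the energy is a familiar route to exponential decay on cylinders with compact cross-section [D, chapter 4]. The nonlinear theory follows Freed–Uhlenbeck [FU] and Donaldson–Kronheimer [DK, chapter 4].

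### 0.D Main results

Let $g$ be a complete metric of bounded geometry: the injectivity radius is bounded below, and the curvature and all its derivatives are bounded. A *weight* is a smooth function $w\ge0$ whose derivatives of positive order are bounded. We write $W^j_w$ for the $L^2$ Sobolev space of order $j$ with measure $e^w\,\mathrm{vol}$. Fix $k\ge3$. The AHS complex is

$$0\to W^{k+1}_w(\Lambda^0)\xrightarrow{\ d\ }W^k_w(\Lambda^1)\xrightarrow{\ d^+\ }W^{k-1}_w(\Lambda^+)\to0. \tag{0.1}$$

Let $E$ be an $SO(3)$ vector bundle with adjoint bundle $\mathfrak g_E$. A smooth connection $A_0$ on $E$ is a *base connection* if $F_{A_0}\in L^2$ and, outside a compact set, $A_0$ is $g$-ASD and $E$ has an oriented orthonormal frame $e$ with $\nabla_{A_0}e\in L^2$. These are the standing assumptions of [K1, 1.B]. Using $A_0$ to define Sobolev norms, put

$$\mathcal A=A_0+W^k_w(\Lambda^1\otimes\mathfrak g_E),\qquad \mathcal G=\{u\in\operatorname{Aut}E: u-1\in W^{k+1}_w\},$$

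$$\mathcal M(A_0,g')=\{A\in\mathcal A: A\text{ is } g'\text{-ASD}\}/\mathcal G .$$

A connection is *irreducible* if $\mathfrak g_E$ has no nonzero parallel section. Let $\mathcal M^*\subset\mathcal M$ be the irreducible part. Let $b^\pm$ be the positive and negative indices of the intersection form on $H^2_c(\,\cdot\,;\mathbb R)$.

**Theorem 0.1.** *Let $S$ be the open four-manifold obtained by attaching finitely many Casson handles of bounded branching to a zero-handle along a framed link. Then $S$ has a complete metric $g$ of bounded geometry, a weight $w$, and a family of complete metrics $g_x$ of bounded geometry, asymptotic to $g=g_0$ and parametrized by a ball $\mathcal P$ in a Hilbert space, with the following properties.*

1. *For every $g_x$ the complex (0.1) is Fredholm, with $H^0=H^1=0$ and*
$$b^+\le\dim H^2\le b_2-b^- .$$
2. *For each base connection $A_0$ there is a residual set of $x\in\mathcal P$ for which $\mathcal M^*(A_0,g_x)$ is a finite-dimensional smooth manifold. If $b^+>0$, the same holds for the whole of $\mathcal M(A_0,g_x)$.*

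This contains the main theorem of [K1], in the precise form given to it in section 1 of that paper. The generic metric and the condition $b^+>0$ for removing reducibles appear there in corollary 1.3. Part 1 sharpens Kato's bound $\dim H^2\le2b_2$, and gives $\dim H^2=b^+$ when the intersection form is nondegenerate.

We separate the proof into two statements, using the notion of a *good pair* (definition 1.1). It plays the role of admissibility in [K1].

**Proposition 0.1.** *Let $(g,w)$ be a good pair on a simply connected oriented open four-manifold with $b_2<\infty$. Then the conclusions of theorem 0.1 hold, with the bounds on $\dim H^2$ replaced by $\dim H^2=h_w$, where $h_w$ is as in definition 1.1.*

**Proposition 0.2.** *The manifold $S$ carries a good pair with $b^+\le h_w\le b_2-b^-$.*

Section 1 proves proposition 0.1 by standard methods. The new argument is the proof of proposition 0.2 in sections 2–4, which can be read directly after 1.A.

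### 0.E Questions left open

As in [K1], nothing is asserted about non-emptiness or compactness of the moduli spaces. Our constants depend on the bound for the number of kinks, so unbounded branching is not covered. It would also be interesting to know whether the obstruction of [K2, K3] in the K3 surface extends to all Casson handles of bounded branching.

## 1 Yang–Mills moduli spaces for a good pair

### 1.A Good pairs

Let $Y$ be a connected, simply connected, oriented open four-manifold with $b_2<\infty$. Let $g$ be complete of bounded geometry and let $w$ be a weight. Derivatives are taken in the sense of distributions. A closed form is called *exact* if its real cohomology class vanishes.

We use two standard consequences of bounded geometry. First, $C_c^\infty$ is dense in $W^j_w$. Second, let $P$ be uniformly elliptic of order $r$, with coefficients bounded together with all derivatives. Then $u\in L^2_w$ and $Pu\in W^j_w$ imply $u\in W^{j+r}_w$. This follows by summing interior estimates over balls of a fixed radius, on each of which $e^w$ is comparable to a constant.

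For $\sigma=\pm w$ put $\|u\|_\sigma^2=\int e^\sigma|u|^2$, and let

$$B_\sigma=\text{the closure of } d\,C_c^\infty(\Lambda^1)\text{ in }L^2_\sigma(\Lambda^2).$$

Elements of $B_\sigma$ are exact, since they are closed and pair to zero with compactly supported closed forms.

**Definition 1.1.** The pair $(g,w)$ is *good* if the following hold.

- **(G1)** If $f$ is a function with $df\in L^2_w$, there is a constant $c$ with $\|f-c\|_w\le C\|df\|_w$. Here $C$ is independent of $f$.
- **(G2)** Every exact 2-form in $L^2_{-w}$ belongs to $B_{-w}$.
- **(G3)** Every element of $B_w$ has a primitive in $L^2_w$.
- **(G4)** For $\sigma=\pm w$, the map $B_\sigma\to L^2_\sigma(\Lambda^+)$, $\omega\mapsto\omega^+$, is injective. Its image $B_\sigma^+$ is closed and has finite codimension $h_\sigma\ge b^+$.

Since $Y$ has infinite volume, $c=0$ in (G1) whenever $f\in L^2_w$. Write $d^*_w=e^{-w}d^*e^w$.

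**Lemma 1.1.** *For a good pair, (0.1) is Fredholm with $H^0=H^1=0$ and $\dim H^2=h_w$. The operator $D=d^*_w\oplus d^+:W^k_w\to W^{k-1}_w$ is injective and Fredholm of index $-h_w$.*

*Proof.* By (G1), $d$ is injective on $W^1_w$ with closed range. The Lax–Milgram lemma and elliptic regularity show that $d^*_wd:W^{k+1}_w\to W^{k-1}_w$ is invertible. Hence

$$W^k_w(\Lambda^1)=dW^{k+1}_w\oplus\ker d^*_w. \tag{1.1}$$

If $a\in W^k_w$, then $da\in B_w$. So $d^+a=0$ implies $da=0$ by (G4). In that case $a=df$, and (G1) lets us take $f\in W^{k+1}_w$. Thus $H^1=0$.

Let $\phi\in W^{k-1}_w\cap B_w^+$. By (G3), $\phi=d^+b$ with $b\in L^2_w$. Subtracting the orthogonal projection of $b$ to $dW^1_w$, we may assume $Db=(0,\phi)$, and then $b\in W^k_w$. So the image of $d^+$ is $W^{k-1}_w\cap B^+_w$. It is closed, and it has codimension $h_w$ because $W^{k-1}_w$ is dense in $L^2_w$. The statement about $D$ follows from (1.1). ∎

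### 1.B The quotient by the gauge group

From now until the end of section 1, $(g,w)$ is good and $A_0$ is a base connection.

**Lemma 1.2.** *Outside a compact set, $E$ has an oriented orthonormal frame in which the connection form of $A_0$ and all its derivatives tend to zero at infinity.*

*Proof.* We use Uhlenbeck's theorem ([U], [DK, sections 2.3 and 4.4]). For a fixed small $r$, an ASD connection on $B(p,2r)$ with sufficiently small $\|F\|_{L^2}$ has a frame $e_p$ over $B(p,r)$ whose connection form has $C^j$ norm at most $C_j\|F\|_{L^2(B(p,2r))}$. By bounded geometry the constants do not depend on $p$. For $A_0$ these bounds tend to zero as $p\to\infty$.

Write $e=e_ph_p$. Then $\|dh_p\|_{L^2(B(p,r))}\to0$. By the Poincaré inequality we can rotate $e_p$ by a constant so that $\|e_p-e\|_{L^2(B(p,r))}\to0$.

For $\operatorname{dist}(p,q)\le r$, the difference $e_p-e_q$ therefore tends to zero in $L^2$ on the overlap. Its covariant derivatives tend to zero uniformly, so the difference itself does too. Choose a partition of unity $\rho_p$ with uniformly bounded derivatives, subordinate to a cover by balls $B(p,r/2)$ of bounded multiplicity. Gram–Schmidt applied to $\sum\rho_pe_p$ gives the required frame. ∎

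Write $\|\cdot\|_{j,w}$ for the norm of $W^j_w$. Since $k\ge3$, local Sobolev multiplication gives

$$\|a\xi\|_{j,w}\le C\sup_p\|a\|_{W^k(B(p,r))}\,\|\xi\|_{j,w}\qquad(0\le j\le k). \tag{1.2}$$

By Rellich's lemma, multiplication by $a$ is compact from $W^{j+1}_w$ to $W^j_w$ if these local norms tend to zero at infinity. As $w\ge0$, this applies to every $a\in W^k_w$. As on a closed manifold [FU, appendix A], (1.2) makes $\mathcal G$ a Hilbert Lie group acting smoothly on $\mathcal A$. Put $d^*_{A,w}=e^{-w}d_A^*e^w$.

**Lemma 1.3.** *The action is free, and $\mathcal A/\mathcal G$ is a Hausdorff, second countable Hilbert manifold. Small neighbourhoods of $A$ in the slices $A+\ker d^*_{A,w}$ are charts.*

*Proof.* For $A=A_0+a$ and $B=A_0+b$, consider the metric connection
$$\nabla_{AB}\xi=\nabla_{A_0}\xi+a\xi-\xi b$$
on $\operatorname{End}E$. The equation $u^*A=B$ means $\nabla_{AB}u=0$. If $\xi\in L^2_w$ and $\nabla_{AB}\xi\in W^k_w$, then

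$$\xi\in W^{k+1}_w,\qquad\|\xi\|_{k+1,w}\le C_{A,B}\|\nabla_{AB}\xi\|_{k,w}. \tag{1.3}$$

Indeed, $|d|\xi||\le|\nabla_{AB}\xi|$ and (G1) bound $\|\xi\|_w$, and (1.2) bounds the higher norms in turn. Taking $A=B$ and $\xi=u-1$ shows that the action is free.

The operator $d^*_{A,w}d_A:W^{k+1}_w\to W^{k-1}_w$ is invertible for $A=A_0$, as in lemma 1.1. For general $A$ it is a compact perturbation of that operator and is injective by (1.3), so it is again invertible. By the inverse function theorem, the action map $\mathcal G\times(A+\ker d^*_{A,w})\to\mathcal A$ is a diffeomorphism near $(1,A)$.

Now suppose $A_i\to A$ and $B_i=u_i^*A_i\to B$. Then $\nabla_{AB}u_i=(A-A_i)u_i-u_i(B-B_i)$, so
$$\|\nabla_{AB}u_i\|_{k,w}\le o(1)\,(1+\|u_i-1\|_{k+1,w}).$$
Applied to $u_i-1$, (1.3) shows that $\|u_i-1\|_{k+1,w}$ is bounded. Applied to $u_i-u_j$, it then shows that $u_i$ converges to some $u\in\mathcal G$ with $u^*A=B$. So the quotient is Hausdorff. If $A=B$ then $u=1$, which shows that small slices inject into the quotient. Second countability is inherited from $\mathcal A$. ∎

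### 1.C Generic metrics

Let $\mu:\Lambda^-\to\Lambda^+$ be a bundle map with $|\mu|<1$. Its graph is the bundle of ASD forms of a unique metric with the same volume form as $g$ [DK, section 1.1].

To keep the metrics smooth we use a variant of Floer's space of perturbations [Fl]. Choose smooth compactly supported sections $\mu_1,\mu_2,\dots$ of $\operatorname{Hom}(\Lambda^-,\Lambda^+)$ such that no nonzero continuous section is $L^2$-orthogonal to all of them. For example, take bump functions times local frames over a countable basis of balls. Scale them so that
$$\|\mu_i\|_{C^{k+i}}+\|\mu_i\|_{k+i,w}\le2^{-i}\varepsilon,\qquad \varepsilon\le\tfrac12 .$$

Let $\mathcal P$ be the open unit ball of $\ell^2$. Put $\mu_x=\sum x_i\mu_i$, and let $g_x$ be the corresponding metric. The difference $g_x-g$ tends to zero at infinity with all derivatives. So $g_x$ is complete, has bounded geometry and defines the same Sobolev spaces. A 2-form $\theta$ is $g_x$-ASD exactly when

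$$P_x\theta:=\theta^+-\mu_x\theta^-=0 .$$

By lemma 1.1, (G4) and stability of Fredholm operators, we can fix $\varepsilon$ so small that, for all $x\in\mathcal P$:

- $D_x=d^*_w\oplus P_xd:W^k_w\to W^{k-1}_w$ is injective and Fredholm of index $-h_w$;
- $P_x:B_{-w}\to L^2_{-w}(\Lambda^+)$ is Fredholm of index $-h_{-w}$.

**Lemma 1.4.** *For $A\in\mathcal A$ and $x\in\mathcal P$, the operator $P_xd_A:\ker d^*_{A,w}\to W^{k-1}_w$ is Fredholm, with index independent of $(A,x)$.*

*Proof.* Since $d^*_{A,w}$ is onto and $\mathcal A\times\mathcal P$ is connected, it suffices to show that $d^*_{A,w}\oplus P_xd_A$ is Fredholm. By lemma 1.2 and the remark after (1.2), it is a compact perturbation of a smooth elliptic operator $L$ that equals $D_x\otimes\mathbb R^3$ outside a compact set.

Let $R_1$ be an interior parametrix for $L$ on a large relatively compact open set, and let $R_2$ be a Fredholm inverse of $D_x\otimes\mathbb R^3$. Choose cut-offs with $\chi_1^2+\chi_2^2=1$, supported in that open set and in the region where $L=D_x\otimes\mathbb R^3$ respectively. The commutators $[L,\chi_i]$ have order zero and compact support. So $\sum\chi_iR_i\chi_i$ is a two-sided inverse of $L$ modulo compact operators. ∎

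The form $F_{A_0}^+$ has compact support, and $F_{A_0}$ is bounded with all derivatives. Hence
$$\Phi:\mathcal A\times\mathcal P\to W^{k-1}_w(\Lambda^+\otimes\mathfrak g_E),\qquad\Phi(A,x)=P_xF_A,$$
is well defined, smooth and equivariant.

**Lemma 1.5.** *If $\Phi(A,x)=0$ and $A$ is irreducible, then $d\Phi$ is onto at $(A,x)$.*

*Proof.* This is the Freed–Uhlenbeck argument. By lemma 1.4 the range is closed. Suppose a nonzero functional annihilates it. Represent the functional by a distributional section $\phi$ of $\Lambda^+\otimes\mathfrak g_E$, and put $\psi=\phi+\mu_x^{T}\phi$. Then
$$\langle P_x\theta,\phi\rangle\,\mathrm{vol}=\langle\theta\wedge\psi\rangle$$
for all $\theta$. So $\psi$ is $g_x$-self-dual, and varying $A$ gives $d_A\psi=0$.

In local Coulomb gauges $A$ is smooth. Both $F=F_A$ and $\psi$ are $d_A$-closed and coclosed for $g_x$, so they are smooth solutions of an equation of Laplace type. Also $F\not\equiv0$, because flat connections on $Y$ are reducible. By Aronszajn's unique continuation theorem [Ar], neither $F$ nor $\psi$ vanishes to infinite order at any point.

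Regard $F$ and $\psi$ pointwise as linear maps $(\Lambda^2)^*\to\mathfrak g_E$. They have the same images as $F^-$ and $\phi$. Varying $x$ gives $\int\langle\mu_iF^-,\phi\rangle=0$ for all $i$. Therefore the two images are orthogonal at every point.

Suppose one of $F,\psi$ has rank one on an open set, and write it locally as $\alpha\otimes s$ with $|s|=1$. Then $d\alpha\otimes s+\alpha\wedge d_As=0$. Since $d_As\perp s$, we get $\alpha\wedge d_As=0$. A nonzero self-dual or anti-self-dual form is nondegenerate, so $d_As=0$. It follows that $[F,s]=0$, so $F$ takes values in the parallel line $\mathbb Rs$.

If $F$ had rank at least two somewhere, then $\psi$ would have rank one on an open subset of that region, contradicting the last paragraph. So $F$ has rank one on the dense open set $\{F\neq0\}$, and takes values in a parallel line there.

Let $\ell_p\subset(\mathfrak g_E)_p$ be spanned by the images of all $\nabla_A^jF(p)$, $j\ge0$. Its dimension is at most one by continuity, and at least one by Aronszajn's theorem. So $\ell$ is a smooth line bundle. It is parallel on a dense set, hence everywhere. As $Y$ is simply connected, $\ell$ has a parallel unit section, contrary to irreducibility. ∎

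We use the Sard–Smale theorem [Sm] in the following form. Let a smooth map $\Psi(z,x)$ of separable Hilbert manifolds be transverse to zero, with $\partial_z\Psi$ Fredholm of index $n$. Then, for a residual set of $x$, the map $\Psi(\cdot,x)$ is transverse to zero. Its zero set is then an $n$-manifold, and is empty if $n<0$.

**Lemma 1.6.** *If $b^+>0$, then for a residual set of $x$ every reducible $g_x$-ASD connection in $\mathcal A$ is flat.*

*Proof.* Such a connection has curvature $\theta\otimes s$ with $s$ a parallel unit section. The form $\theta$ is closed, lies in $L^2\subset L^2_{-w}$, and satisfies $P_x\theta=0$. Up to a fixed factor, $[\theta]$ is the Euler class of $s^\perp$. So only countably many classes occur, and it suffices to treat one.

By (G2), the closed $L^2_{-w}$ forms in this class form an affine space over $B_{-w}$. On its nonzero elements consider $\Psi(\theta,x)=P_x\theta$. The derivative in $\theta$ is Fredholm of index $-h_{-w}\le-b^+<0$.

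Suppose $\phi\ne0$ annihilates the range of $d\Psi$ at a zero. As in lemma 1.5, $\psi=\phi+\mu_x^T\phi$ is closed and $g_x$-self-dual, and $\theta^-\otimes\phi=0$ pointwise. But $\theta$ and $\psi$ are nonzero harmonic forms, so each is nonzero on a dense open set. This is a contradiction. Hence $\Psi$ is transverse to zero, and Sard–Smale applies. ∎

**Proof of proposition 0.1.** The map $P_x$ identifies the $g_x$-self-dual forms with $\Lambda^+$. So part 1 follows from (1.1) and the properties of $D_x$.

Irreducibility is an open condition, by the Arzelà–Ascoli theorem applied to parallel unit sections. At a zero of $\Phi$, the derivative vanishes along the gauge orbit, so lemma 1.5 remains true on a slice. Lemmas 1.3–1.5 and Sard–Smale show that $\mathcal M^*(A_0,g_x)$ is a finite-dimensional smooth manifold for a residual set of $x$. Its tangent space at $[A]$ is $\ker(P_xd_A)/\operatorname{im}d_A$.

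By lemma 1.6, it remains to treat the case where $\mathcal A$ contains a flat connection $A$. We show that $\mathcal M$ is then a single point. The integral $\int\operatorname{tr}(F_B\wedge F_B)$ is continuous in $B\in\mathcal A$. It vanishes when $B-A$ has compact support, so it vanishes identically. Thus every ASD connection $B\in\mathcal A$ is flat, and $B=u^*A$ for some automorphism $u$ of $E$.

In an $A$-parallel frame we have $du\in L^2_w$. By (G1), $u-c\in L^2_w$ for a constant matrix $c$, which must lie in $SO(3)$. Then $c^{-1}u$ also carries $A$ to $B$, and it belongs to $\mathcal G$ by (1.3). ∎

**Remark 1.1.** For structure group $U(1)$ the ASD equation is affine, and $H^1=0$ shows that the moduli space has at most one point.

## 2 A complete Riemannian metric on $S$

### 2.A Kinky handles and their interfaces

We need only the following description [Fr, section 2]. A kinky handle with $n$ kinks is a manifold $K\cong\natural^n(S^1\times D^3)$ with a framed link $c_0,c_1,\dots,c_n$ in its boundary. The attaching circle $c_0$ is null-homotopic in $K$, and $c_1,\dots,c_n$ represent free generators of $\pi_1K$. These data are determined by the numbers of positive and negative kinks. Since $H_1(\partial K)\cong H_1(K)$, the circle $c_0$ is null-homologous in $\partial K$, and $c_1,\dots,c_n$ form a basis of $H_1(\partial K)$.

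Start with $D^4$ and a framed link of $m$ components. Attach a kinky handle to each component, identifying a solid torus around that component with one around $c_0$. Attach further kinky handles in the same way to all the circles $c_i$ with $i\ge1$, and continue.

The union is a four-manifold $X$ with interior $S$. Its boundary $M$ is a union of link exteriors glued along tori, and is connected. Each generator of each $\pi_1K$ is killed at the next stage. So van Kampen's theorem gives $\pi_1S=1$, and Mayer–Vietoris gives $b_2(S)=m$.

**Lemma 2.1.** *Let a kinky handle $K'$ be attached to a kinky handle $K$ along the solid torus $N$. Then both maps*
$$H_1(N)\to H_1(K\cup K'),\qquad H_1(\partial N)\to H_1\big(M\cap(K\cup K')\big)$$
*are zero.*

*Proof.* The core of $N$ is null-homotopic in $K'$, which proves the first claim.

The manifold $M\cap K$ is the exterior of $c_0\cup\dots\cup c_n$ in $\partial K$. For $i\ge1$, Poincaré duality gives a closed oriented surface in $\partial K$ with intersection number one with $c_i$ and zero with every other component, including $c_0$. The part of this surface in the link exterior shows that the meridian of $c_i$ vanishes in $H_1(M\cap K)$. In particular, the meridian of $N$ does.

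A longitude of $N$ is null-homologous in $\partial K'$. So in $M\cap K'$ it is homologous to a combination of meridians of the link in $\partial K'$. One of these is the meridian of $N$. The others vanish in $H_1(M\cap K')$, by the preceding paragraph applied to $K'$. ∎

### 2.B The metric and the weight

Divide $X$ into *blocks* $X_v$. One block is $D^4$ together with all first-stage kinky handles, and each remaining kinky handle is a block. Then lemma 2.1 applies to every interface between blocks. Bounded branching means that there are finitely many models for the blocks.

Regard each model as a manifold with corners, whose faces are its interface tori $S^1\times D^2$ and $M\cap X_v$. Fix one metric on $S^1\times D^2$ that is a product on a collar of its boundary. On each model choose a metric that is a product on unit collars of the faces, compatibly at the corners, and induces the fixed metric on each interface. We take the collars of distinct interfaces to be disjoint.

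These metrics fit together on $X$, and $M$ has a product collar $M\times[-1,0]$. Identify

$$S=X\cup_M\big(M\times[0,\infty)\big)$$

and extend the metric as a product. The resulting metric $g$ is complete. It has bounded geometry because there are finitely many models.

Let $t$ be the coordinate on the cylinder $M\times[-1,\infty)$. Choose a smooth function $\tau(t)$ with $\tau=0$ for $t\le0$, $0\le\tau'\le1$, and $\tau'=1$ for $t\ge1$. Extend it by zero over $X$, and put
$$w=\delta\tau .$$
The constant $\delta>0$ is fixed in 3.A.

## 3 Bounded primitives

### 3.A Gluing over the blocks

We use the Poincaré inequality for forms. On a compact Lipschitz domain $U$ in a Riemannian manifold, every exact $L^2$ form $\omega$ has a primitive of $L^2$ norm at most $C_U\|\omega\|$. This follows from the open mapping theorem, since $L^2$ forms compute the real cohomology of $U$ (see [MMT]).

Let $DX$ be the double of $X$ along $M$. Norms without a subscript $\pm w$ are unweighted $L^2$ norms.

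**Lemma 3.1.** *Let $Z$ be $M$, $X$ or $DX$. There is a constant $C_0$ such that every exact 2-form $\omega\in L^2(Z)$ has a primitive $b$ with $\|b\|\le C_0\|\omega\|$.*

*Proof.* The blocks of $X$ divide $Z$ into compact blocks $Z_v$. The interfaces $\Sigma$ are copies of $\partial N$, $N$ or $DN=S^1\times S^2$ respectively. By lemma 2.1, $H_1(\Sigma)$ dies in the union of the two adjacent blocks. For the double, note that $H_1(DN)$ is generated by the core of $N$.

Let $U_v$ be the union of $Z_v$ and its neighbours. The $U_v$ have finitely many isometry types. So on each $U_v$ there is a primitive $b_v$ of $\omega$ with
$$\|b_v\|_{U_v}\le C\|\omega\|_{U_v},$$
where $C$ does not depend on $v$.

Let $O=\Sigma\times[-1,1]$ be the collar of the interface between $Z_u$ and $Z_v$. The form $b_u-b_v$ is closed on $Z_u\cup Z_v$, so its restriction to $O$ is exact. Write
$$b_u-b_v=df\ \text{ on }O,\qquad\|f\|_O\le C\|b_u-b_v\|_O .$$
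Take a fixed cut-off $\chi$ on $O$, equal to $0$ near the end in $Z_v$ and to $1$ near the end in $Z_u$. Define $b=b_v+d(\chi f)$ on $O$. On the part of each block $Z_v$ outside the collars, define $b=b_v$.

These definitions match, and $db=\omega$. The $U_v$ have bounded overlap, so
$$\|b\|^2\le C\sum_v\|\omega\|^2_{U_v}\le C_0^2\|\omega\|^2. \qquad ∎$$

**Corollary 3.1.** *Every $a\in C_c^\infty(M;\Lambda^1)$ satisfies*
$$\Big|\int_Ma\wedge da\Big|\le C_0\|da\|^2 .$$

*Proof.* Choose $b$ with $db=da$ and $\|b\|\le C_0\|da\|$. Then $\int a\wedge da=\int a\wedge db=\int da\wedge b$. ∎

The constant $C_0$ does not involve the weight. We now fix
$$\delta=\frac1{2C_0}.$$

### 3.B Integration along the cylinder

For forms on $M\times[-1,\infty)$ put
$$I_-\alpha(t)=\int_{-1}^t\iota_{\partial_t}\alpha(s)\,ds,\qquad I_+\alpha(t)=-\int_t^\infty\iota_{\partial_t}\alpha(s)\,ds .$$

The operator $I_\pm$ is bounded on $L^2_{\pm w}$. Indeed, $w-\delta t$ is bounded, and conjugation by $e^{\pm\delta t/2}$ turns $I_\pm$ into an integral operator in $t$ with kernel bounded by $e^{-\delta|t-s|/2}$.

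Cartan's formula gives $dI_\pm+I_\pm d=1$. For $I_-$ this holds on forms vanishing near $t=-1$, and for $I_+$ on forms vanishing for large $t$.

**Lemma 3.2.** *The pair $(g,w)$ satisfies (G1), (G2) and (G3).*

*Proof.* Let $\beta(t)$ be a cut-off equal to $0$ for $t\le-2/3$ and to $1$ for $t\ge-1/3$, extended by zero to the rest of $S$.

**(G1)** (Compare [T, lemma 5.2].) Let $df\in L^2_w$. On the cylinder, $f-I_+df$ is independent of $t$. Both $df$ and $I_+df$ tend to zero in $L^2(M\times[T,T+1])$ as $T\to\infty$, so $d(f-I_+df)=0$. As $M$ is connected, $f-I_+df$ is a constant $c$. Boundedness of $I_+$ gives the required estimate on the cylinder.

Each block is connected and meets the collar $M\times[-1,0]$. So the Poincaré inequality gives, with a uniform constant,
$$\|f-c\|^2_{X_v}\le C\big(\|df\|^2_{X_v}+\|f-c\|^2_{X_v\cap(M\times[-1,0])}\big).$$
Sum over $v$.

**(G2)** Let $\omega\in L^2_{-w}$ be exact. Lemma 3.1 gives a primitive $b_0\in L^2(X)$ of $\omega|_X$. The form
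$$\omega'=\omega-d\big((1-\beta)b_0\big)=\beta\omega+d\beta\wedge b_0$$
is closed, lies in $L^2_{-w}$, and is supported in $\{t\ge-2/3\}$. So $b=(1-\beta)b_0+I_-\omega'$ is a primitive of $\omega$ in $L^2_{-w}$.

By completeness there are compactly supported cut-offs $\chi_n\to1$ with $|d\chi_n|\le1/n$. Then $d(\chi_nb)\to\omega$ in $L^2_{-w}$. Mollifying $\chi_nb$ shows that $\omega\in B_{-w}$.

**(G3)** By weak compactness, it suffices to show that each $\omega=da$ with $a\in C_c^\infty$ has a primitive $b$ with $\|b\|_w\le C\|\omega\|_w$. On the cylinder $a=dI_+a+I_+\omega$. So
$$a'=a-d(\beta I_+a)-\beta I_+\omega$$
has compact support in the interior of $X$. Its differential $da'=(1-\beta)\omega-d\beta\wedge I_+\omega$ has norm at most $C\|\omega\|_w$.

Extend $a'$ to $DX$ so that it is odd under the reflection. Lemma 3.1 gives a primitive $b_0$ of $da'$ on $DX$ with $\|b_0\|\le C\|\omega\|_w$. Replacing $b_0$ by its odd part, we may assume that it is odd.

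A smooth odd form pulls back to zero on $M$. So for such forms, restricting to $X$ and extending by zero to $S$ commutes with $d$. By mollification the same holds for $b_0$. Hence
$$b=1_X\,b_0+\beta I_+\omega$$
satisfies $db=da'+d(\beta I_+\omega)=\omega$, with the required bound. ∎

## 4 Computation of the AHS cohomology

### 4.A A weighted Stokes inequality

**Lemma 4.1.** *Let $\sigma=\pm w$. Let $\theta=\eta+\omega$, where $\omega\in B_\sigma$ and $\eta$ is a smooth closed 2-form with compact support in the interior of $X$. Then*

$$\Big|\,\|\theta^+\|_\sigma^2-\|\theta^-\|_\sigma^2-\int\eta\wedge\eta\,\Big|\le\frac12\|\theta\|^2_\sigma. \tag{4.1}$$

*Proof.* By continuity we may take $\omega=da$ with $a\in C_c^\infty$. We have $\sigma=0$ on the support of $\eta$, and $\int\eta\wedge da=0$. So the expression inside the absolute value is
$$\int e^\sigma\,\theta\wedge\theta-\int\eta\wedge\eta=\int e^\sigma da\wedge da=-\int e^\sigma d\sigma\wedge a\wedge da .$$

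Here $d\sigma=\pm\delta\tau'\,dt$ is supported in $\{t\ge0\}$, where $\theta=da$. Let $a_t$ be the pull-back of $a$ to $M\times\{t\}$. By corollary 3.1, the absolute value is at most
$$\delta\int_0^\infty e^\sigma\Big|\int_Ma_t\wedge da_t\Big|\,dt\le\delta C_0\int_0^\infty e^\sigma\|da_t\|_M^2\,dt\le\frac12\|\theta\|_\sigma^2. \qquad ∎$$

### 4.B Closed range and the cokernel

**Proof of proposition 0.2.** By lemma 3.2, it remains to prove (G4) with $h_\sigma\le b_2-b^-$.

Choose spaces $V^\pm$ of compactly supported smooth closed 2-forms, of dimensions $b^\pm$, on which $\pm\int\eta\wedge\eta$ is positive definite. Compressing the cylinder into the collar, we may assume that all their supports lie in the interior of $X$.

*Closed range.* Taking $\eta=0$ in (4.1) gives
$$\|\omega\|_\sigma\le2\|\omega^+\|_\sigma\qquad(\omega\in B_\sigma).$$
So $\omega\mapsto\omega^+$ is injective on $B_\sigma$, and its image $B^+_\sigma$ is closed.

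*Upper bound.* Let $\mathcal H$ be the space of closed self-dual forms in $L^2_{-w}$. If $\phi\in L^2_\sigma(\Lambda^+)$ is orthogonal to $B^+_\sigma$, then $e^\sigma\phi$ is closed and lies in $L^2_{-\sigma}\subset L^2_{-w}$. Hence $h_\sigma\le\dim\mathcal H$.

Suppose $\psi\in\mathcal H$ is cohomologous to $\eta\in V^-$. By (G2), $\psi-\eta\in B_{-w}$. Then (4.1) gives
$$\|\psi\|^2_{-w}-\int\eta\wedge\eta\le\frac12\|\psi\|^2_{-w},$$
so $\psi=0$ and $\eta=0$. Thus $\mathcal H\oplus V^-$ injects into $H^2(S;\mathbb R)$, and $h_\sigma\le b_2-b^-$.

*Lower bound.* Suppose $\eta\in V^+$ and $\eta^+\in B^+_\sigma$. Choose $\omega\in B_\sigma$ such that $\theta=\eta+\omega$ is anti-self-dual. Then (4.1) gives
$$\|\theta\|^2_\sigma+\int\eta\wedge\eta\le\frac12\|\theta\|^2_\sigma,$$
so $\eta=0$. Thus $V^+$ injects into $L^2_\sigma(\Lambda^+)/B^+_\sigma$, and $h_\sigma\ge b^+$. ∎

Since $S$ is simply connected and $b_2(S)<\infty$, propositions 0.1 and 0.2 together prove theorem 0.1.
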